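# Exact Asymptotics of Diffusion on the Hanoi Network HN4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusion on the four-regular Hanoi network, so far known from an annealed approximation and from simulations, is solved at long times by an exact renormalization of one function. We prove that the mean-square displacement grows as $t^2\ln\ln t/\ln t$, the mean distance as $t\ln\ln t/\ln t$, and the mean number of returns as $\ln^2t$, all with explicit amplitudes. The typical displacement is $t/\ln t$, and its distribution is a Cauchy law with a minute log-periodic modulation. First-passage times on $N$ sites grow with distance as $N\ln^2r$, in place of the proposed $N\ln r$. This also proves the binary case of a conjecture of Amir and Virág on resistances.

## Introduction

Hierarchical structures are among the few inhomogeneous media in which anomalous diffusion can be calculated, usually by a real-space renormalization group (RG) [1,2]. The Hanoi networks HN3 and HN4 are structures of this kind, made by adding a hierarchy of long bonds to a line [3].

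Boettcher and Gonçalves [4] studied the law $\langle r^2\rangle\sim t^{2/d_w}$ on both. For HN3, an RG with five couplings gave them $d_w=2-\log_2\phi$, with $\phi$ the golden ratio. For HN4 they had no closed RG. They replaced the process by a Weierstrass walk with independent jumps [5] and obtained $d_w=1$. Simulations suggested $\langle|r|\rangle\propto t(\ln t)^\beta$ with $\beta\approx-0.18$ [3]. A Fourier-space equation was derived in Ref. [6] but left unsolved, and later RG work on the Laplacian concerns other members of the family [7].

In mathematics, HN4 is known as the long-range graph of Benjamini and Hoffman [8,9]. Its density of states was recently shown to have no atoms [10]. For a closely related graph of $N$ sites, Amir and Virág [11] proved that resistances are $O(\ln^2N)$ and conjectured that this is sharp. The best lower bound we know of has order $\ln N$ [12].

Here we close the RG for HN4 by renormalizing a function instead of a finite set of couplings, and we control its flow rigorously. This determines the displacement, its distribution and the return statistics, including their amplitudes. The annealed value $d_w=1$ is confirmed, but the logarithmic exponent is $\beta=-1$, with a further factor $\ln\ln t$. We also show that the golden-ratio exponent of HN3 is destroyed by an arbitrarily weak admixture of the remaining HN4 bonds.

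## Generating the Networks

Every integer $n\ne0$ has a unique form $n=2^i(2j+1)$, and we call $i\ge0$ its level. (Ref. [4] counts levels from 1.) Put $b(n)=2^{i+1}$ and $b(0)=0$.

In HN4, site $n$ is bonded to $n\pm1$ along the backbone and to $n\pm b(n)$. Each level thus forms an infinite chain, and the origin carries a loop. HN3 keeps every second bond of each chain. Our RG rests on two features of HN4: the chain of odd sites is translation invariant, and $b(2n)=2b(n)$.

## Diffusion on HN4

Fix $0<p<1$ and $q=1-p$. The walk starts at the origin and obeys

$$\mathcal P_{n,t+1}=\frac q2\left[\mathcal P_{n-1,t}+\mathcal P_{n+1,t}\right]+\frac p2\left[\mathcal P_{n-b(n),t}+\mathcal P_{n+b(n),t}\right].\tag{1}$$

Let $r$ be its position at time $t$. From here on, $\sim$ means that a ratio tends to 1, and $\asymp$ that it is bounded above and below. Constants $c,C$ may depend on $p$. Define

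$$\psi(x)=\sum_{j\in\mathbb Z}\frac{2^jx^2}{1+4^jx^2},\qquad \Phi(x)=\sum_{j\in\mathbb Z}\frac{(2^j/x)^2}{\sinh(2^j/x)},\qquad \gamma=\frac1{2\pi\ln2}\int_1^2\frac{dx}{\psi(x)}.\tag{2}$$

**Results.** For $t\to\infty$ and $\ell=\gamma\ln t$, we shall prove that

$$\langle r^2\rangle\sim\frac{p^2\,\Phi(\ell)}2\,\frac{t^2\log_2\ell}{\ell},\qquad \langle|r|\rangle\sim\frac p2\,\frac{t\log_2\ell}{\ell},\tag{3}$$

$$\left\langle e^{i\xi r}\right\rangle=\exp\left[-\frac{pt}{2\ell^2}\,\psi(\ell\xi)\right]+o(1)\qquad(\xi=x\ell/t,\ x\text{ fixed}),\tag{4}$$

$$\sum_{t'\le t}\mathcal P_{0,t'}\sim\frac{2\ell^2}p,\qquad \mathrm{Prob}(\text{no return by time }t)\sim\frac p{2\ell^2}.\tag{5}$$

Both $\psi(x)/|x|$ and $\Phi(x)$ are positive, continuous and invariant under $x\to2x$ for $x>0$. Poisson summation gives

$$\psi(x)=\frac{\pi|x|}{2\ln2}\left[1+2\sum_{m\ge1}\frac{\cos(2\pi m\log_2|x|)}{\cosh(\pi^2m/\ln2)}\right].\tag{6}$$

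The relative ripple is below $3\times10^{-6}$, so $\gamma\approx\ln2/\pi^2=0.07023$. Likewise, $\Phi$ stays close to its mean $\pi^2/(4\ln2)$. Thus $\langle r^2\rangle\approx36.6\,p^2t^2\ln\ln t/\ln t$, and Eq. (4) is nearly a Cauchy law of half-width $16.1\,pt/\ln t$.

**The RG step.** Write the transition matrix of Eq. (1) as $1-H$. For $0<s\le1$, the generating function $G(n)=\sum_t(1+s)^{-t-1}\mathcal P_{n,t}$ solves $(s+H)G=\delta_0$. Let $G_k(n)=G(2^kn)$, and put

$$(Bf)(n)=f(n)-\tfrac12[f(n+b(n))+f(n-b(n))],\qquad w(\theta)=\frac1{p(1-\cos\theta)}.$$

We claim that

$$(A_k+pB)\,G_k=\delta_0,\tag{7}$$

where $A_k$ is a convolution with an even, positive symbol $A_k(\theta)$. This holds for $k=0$ with $A_0=s+q(1-\cos\theta)$.

Assume it for $k$, and let $A_\pm=\frac12[A_k(\theta)\pm A_k(\theta+\pi)]$. The even sites contribute $\hat G_{k+1}(2\theta)$ to the Fourier series $\hat G_k(\theta)$. On the odd sites, $pB$ multiplies by $1/w(2\theta)$, so their equations read

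$$[A_++1/w(2\theta)]\,\hat G_k^{\rm odd}(\theta)+A_-\hat G_{k+1}(2\theta)=0.$$

On the even sites, $B$ acts as a copy of itself. Eliminating $\hat G_k^{\rm odd}$ therefore reproduces Eq. (7), with $A_{k+1}(2\theta)=A_+-A_-^2/[A_++1/w(2\theta)]$.

Set $u_k=1/A_k$, and abbreviate $u=u_k(\theta)$, $u^*=u_k(\pi-\theta)$ and $w=w(2\theta)$. The exact RG is then

$$u_{k+1}(2\theta)=\frac{u+u^*}2-\frac{(u-u^*)^2}{4F},\qquad F=w+\frac{u+u^*}2,\tag{8}$$

$$\hat G_k(\theta)=[1+\chi_k(\theta)]\,\hat G_{k+1}(2\theta),\qquad \chi_k=\frac{u-u^*}{u+u^*+2uu^*/w}.\tag{9}$$

**Positivity.** Every $u_k$ is a finite sum

$$u_k(\theta)=a+\sum_j\frac{\alpha_j}{z_j-\cos\theta},\qquad a\ge0,\quad\alpha_j>0,\quad z_j>1.\tag{10}$$

This is clear for $k=0$. For the induction step, put $X=\cos^2\theta$. Then

$$F=\frac1{2p(1-X)}+a+\sum_j\frac{\alpha_jz_j}{z_j^2-X},\qquad \frac{(u-u^*)^2}4=X\Big(\sum_j\frac{\alpha_j}{z_j^2-X}\Big)^2.$$

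The function $F$ maps the upper half-plane into itself, has $F'>0$ on the real axis, and is positive for $X<1$. Its zeros $X_*$ are therefore real, simple and larger than 1.

In Eq. (8), the poles at $X=z_j^2$ cancel. Each $X_*$ contributes a nonnegative multiple of $1/(X_*-X)=2/(2X_*-1-\cos2\theta)$. The limit at $X=\infty$ equals $a$ if $a>0$, and is finite and positive if $a=0$. This proves Eq. (10), with $a>0$ for $k\ge1$.

Hence $u_k$ decreases on $[0,\pi]$. Its Fourier coefficients $g_k(n)$ are *unimodal*, by which we mean nonnegative, even and nonincreasing in $|n|$. For $k\ge1$, the function $1/a-1/F$ also has the form (10) in the variable $2\theta$.

**A solvable comparison flow.** Define

$$R_k=u_k(\pi),\qquad \ell_k=\sqrt{pR_k/2},\qquad v_k=u_k-R_k,\qquad V_k=v_k(0).$$

At $\theta=\pi/2$, Eq. (8) gives $\Delta_k:=R_{k+1}-R_k=v_k(\pi/2)\ge0$. In particular, $R_k\ge R_0\ge1/3$. For $0\le\theta\le\pi/2$ we have $R_k\le u^*\le R_{k+1}$ and $u\ge u^*$, and Eq. (8) can be written as

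$$u_{k+1}(2\theta)=u^*+h(u-u^*,\,u^*+w),\qquad \frac1{h(d,U)}=\frac2d+\frac1U.\tag{11}$$

We compare $v_k$ with the sequence $\tilde v_0=u_0$, $\tilde v_{k+1}(2\theta)=h(\tilde v_k(\theta),R_{k+1}+w)$. This recursion is linear in $1/\tilde v$, so for $0\le\theta\le\pi$,

$$\frac1{\tilde v_k(\theta)}=2^kA_0(2^{-k}\theta)+\sum_{m=0}^{k-1}\frac{2^m}{R_{k-m}+w(2^{-m}\theta)}.\tag{12}$$

Since $0\le\partial_dh\le\frac12$ and $0\le\partial_Uh\le1$, induction gives

$$0\le\tilde v_k-v_k\le e_k,\qquad e_0=R_0,\quad e_{k+1}=\tfrac12e_k+3\Delta_k.\tag{13}$$

Take the least $m\ge0$ with $2^m\ge\ell_k\theta$. The $m$th term of the sum in Eq. (12), or the $A_0$ term if $m\ge k$, is at least $c\,\theta^22^{-m}$. Also, $A_0\ge s$. Therefore

$$v_k(\theta)\le C\left(\frac{\ell_k}\theta+\frac1{\theta^2}\right),\qquad \Delta_k\le V_k\le\frac{2^{-k}}s.\tag{14}$$

It follows that

$$\Delta_k=O(\ell_k),\qquad e_k=O(\ell_k),\qquad \ell_{k+1}-\ell_k=O(1).\tag{15}$$

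Conversely, for $2^ks\le1$, Eq. (12) gives $c\le\tilde v_k(\pi/2)\le\Delta_k+e_k$. Summing over $k$ with Eq. (13) yields $R_k\ge ck$ in this range.

We can now evaluate Eq. (12). Since $w(\theta)=2/(p\theta^2)+O(1)$, its $m$th denominator differs from $R_k[1+4^m/(\ell_k\theta)^2]$ by $O((m+1)\ell_k)$. The relative difference is at most $C(m+1)\ell_k/(\ell_k^2+4^m)=O(\ell_k^{-1/2})$, uniformly in $m$. After this replacement, $R_k$ times the sum consists of the terms $-k<j\le0$ of $\psi(\ell_k\theta)$. The other terms of $\psi$ total $O(1)$, because $\ell_k=O(k+1)$. Thus, for large $\ell_k$,

$$\frac{R_k}{\tilde v_k(\theta)}=2^ksR_k+\psi(\ell_k\theta)\left[1+O(\ell_k^{-1/2})\right]+O(1).\tag{16}$$

**The flow of $R_k$.** At $\theta=\pi/2$, the error bound $e_k$ is as large as $\Delta_k$ itself. We therefore relate $\Delta_k$ to small angles, where $v_k$ is much larger. Fix a small $\varepsilon>0$, and let $k\to\infty$ with $2^ks\le k^{-2}$.

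On $[\varepsilon,\pi/2]$, the last term of the recursion (8) is at most $v_k^2/(4R_k)=O_\varepsilon(1)$. Subtract $R_k$ from Eq. (8) and integrate over this interval:

$$\int_{2\varepsilon}^\pi v_{k+1}\,d\theta+(\pi-2\varepsilon)\Delta_k=\int_\varepsilon^{\pi-\varepsilon}v_k\,d\theta+O_\varepsilon(1).$$

Put $Q_k=R_k+\pi^{-1}\int_{2\varepsilon}^\pi v_k\,d\theta$, so that $Q_k\sim R_k$ by Eq. (14). Since $v_k\le\Delta_k$ near $\pi$,

$$\pi(Q_{k+1}-Q_k)=\int_\varepsilon^{2\varepsilon}v_k\,d\theta+O(\varepsilon\ell_k)+O_\varepsilon(1)=\frac{2\ell_k}p\left[\int_1^2\frac{dx}{\psi(x)}+O(\varepsilon)+o(1)\right].$$

The second step uses Eqs. (13), (15) and (16), and the fact that $\int_y^{2y}dx/\psi(x)$ does not depend on $y$. Hence $\sqrt{pQ_k/2}$ grows by $\gamma\ln2+O(\varepsilon)+o(1)$ per step. As $\varepsilon$ is arbitrary, $\ell_k\sim\gamma k\ln2$.

From the end of this range to $2^k=1/s$ there are $O(\ln\ln(1/s))$ steps, each adding $O(1)$ to $\ell_k$. All later $\Delta_k$ sum to at most 2, by Eq. (14). Consequently,

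$$\ell_k\sim\gamma\ln\min(2^k,1/s)\qquad(k\to\infty,\ s\to0).\tag{17}$$

When working at fixed $s$, we write $R=\lim_kR_k$ and $\ell=\sqrt{pR/2}\sim\gamma\ln(1/s)$. For $s\asymp1/t$, this $\ell$ may be interchanged with $\gamma\ln t$ in Eqs. (3)–(5), by the continuity and log-periodicity noted above.

**Returns.** At $\theta=0$, Eqs. (8) and (9) give $u_{k+1}(0)=u_k(0)-V_k/2$ and $1+\chi_k(0)=u_k(0)/u_{k+1}(0)$. Since $\hat G_0(0)=1/s=u_0(0)$, we get $\hat G_k(0)=u_k(0)=R_k+V_k$ for all $k$. As $\hat G_k(0)$ decreases to $G(0)$,

$$G(0)=R,\qquad \sum_{n\text{ of level }k}G(n)=\frac{V_k}2,\qquad \sum_{n\ne0}G_k(n)\le V_k.\tag{18}$$

We use Karamata's theorem [13] in the following form. Suppose that $a_t\ge0$ and $\sum_t(1+s)^{-t}a_t\sim s^{-\rho}\Lambda(1/s)$, with $\rho\ge0$ and $\Lambda$ slowly varying. Then $\sum_{t'\le t}a_{t'}\sim t^\rho\Lambda(t)/\Gamma(\rho+1)$. If $a_t$ is monotone and $\rho=1$, then also $a_t\sim\Lambda(t)$.

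Now $G(0)=2\ell^2/p$. By the renewal equation, the probability of no return has generating function $1/(sR)$. Both parts of Eq. (5) follow.

**The distribution of the displacement.** Let $0<\xi=O(s\ell)$ and $\theta_k=2^k\xi$. With $d=u-u^*$ and $U=u^*+w$, Eqs. (8) and (9) give

$$1+\chi_k=\frac{u_k(\theta_k)}{u_{k+1}(\theta_{k+1})}\,\frac{2U}{2U+d}.$$

Replacing $d$ by $\tilde v_k$ and $U$ by $R_{k+1}+w$ turns the last fraction into $2\tilde v_{k+1}(\theta_{k+1})/\tilde v_k(\theta_k)$. Both changes are $O(\ell)$, while $U\ge c/\theta_k^2$, so the relative error is $O(\ell\theta_k^2)$.

Choose $K$ with $2^K\asymp\ell^{-7/4}/s$, so that $\ell\theta_K^2\to0$. The product over $k<K$ telescopes:

$$\hat G(\xi)=2^K\tilde v_K(\theta_K)\,\frac{\hat G_K(\theta_K)}{u_K(\theta_K)}\,[1+o(1)].$$

Here $V_K=o(R)$ and $R_K\sim R$, so both $\hat G_K$ and $u_K$ are $\sim R$. Using Eq. (16) and $\psi(2^Kx)=2^K\psi(x)$, we find

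$$s\,\hat G(\xi)=\frac s{s+\psi(\ell\xi)/R}+o(1).\tag{19}$$

To pass to fixed times, we need some regularity in $t$. From Eq. (9),

$$|\chi_k|\le\frac{\min(1,V_k/2R_k)}{1+4\ell_k^2\sin^2\theta},\qquad \frac1\pi\int_0^\pi\frac{d\theta}{1+4\ell_k^2\sin^2\theta}\le\frac1{2\ell_k}.\tag{20}$$

By Parseval's identity, the norms $N_k=\|G_k-R\delta_0\|_2\le V_k$ obey $N_k\le\sqrt2N_{k+1}+R\|\chi_k\|_2$. Iterating,

$$N_0\le R\sum_{k\ge0}\frac{2^{k/2}}{\sqrt{\ell_k}}\min\left(1,\frac{2^{-k}}{sR_k}\right)\le C\sqrt{\ell/s}.\tag{21}$$

In the last step, the terms with $2^k\le s^{-1/2}$ are negligible, and $\ell_k\asymp\ell$ in all the others.

Let $\mu$ be the spectral measure of $H$ at the origin. For small $s$, Eq. (21) gives $\mu([0,s])\le4s^2\|G\|_2^2\le Cs\ln(1/s)$. The spectrum of $H$ stays away from 2, because the edge-disjoint triangles $(2j-1,2j,2j+1)$ cover all sites. Hence

$$\sum_n(\mathcal P_{n,t+1}-\mathcal P_{n,t})^2=\int\nu^2(1-\nu)^{2t}\,d\mu(\nu)\le C\,t^{-3}\ln t.\tag{22}$$

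Now put $L=t/\ell$. Every sequence $t\to\infty$ has a subsequence on which $\log_2(\ell^2/t)$ converges modulo 1. On it, $t\psi(\ell x/L)/R$ converges to the exponent of a Lévy process $Y$. Indeed, each term of $\psi$ is the exponent of a compound Poisson process with two-sided exponential jumps.

For continuous $f$ of compact support, let $\varphi_t(y)$ be $\langle f(r/L)\rangle$ at time $yt$, interpolated linearly. Apply Eq. (19) with $s=\sigma/t$, together with Lévy's continuity theorem. It shows that the Laplace transform of $\varphi_t$ converges to that of $\mathbb Ef(Y_y)$ at every $\sigma>0$.

By Eq. (22) and the Cauchy–Schwarz inequality, the bounded functions $\varphi_t$ are uniformly Lipschitz on compact subsets of $(0,\infty)$. The Arzelà–Ascoli theorem and the uniqueness of Laplace transforms now give $\varphi_t(1)\to\mathbb Ef(Y_1)$. Thus $r/L$ converges in law to $Y_1$ along the subsequence, which proves Eq. (4).

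**The mean-square displacement.** Put $\tau=1/s$, $\omega(n)=b(n)^2/4$ and $\mathcal S[f]=\sum_n\omega(n)f(n)$. Each step has zero mean, so the increments of $\langle r^2\rangle$ have the generating function

$$q\tau+4p\,\mathcal S[G],\qquad \mathcal S[G]=\frac12\sum_k4^kV_k.\tag{23}$$

The error in Eq. (13) is too large for this sum, so we derive a sum rule in real space.

The sum of $\omega(n)$ over $2^m\le n<2^{m+1}$ is at most $2\cdot4^m$. For unimodal $f$, comparing each such block with the preceding one gives

$$\mathcal S[f]\le C\sum|n|f(n)\le C\Big(\sum f\Big)^{1/2}\Big(\sum n^2f\Big)^{1/2}.\tag{24}$$

Convolution preserves unimodality, since unimodal sequences are mixtures of indicators of centered intervals.

Choose $k_0$ and $k_1$ with $2^{k_0}\asymp\tau/\ell^2$ and $2^{k_1}\asymp\tau/\ell$. Then $R_k\sim R$ uniformly for $k\ge k_0$. Let $\eta_k=2^kV_k/\tau\le1$. By Eq. (13) at $\theta=0$, we have $\eta_k=1-O(2^{k-k_1})$. We call the range $k_0+\sqrt{\ln\ell}\le k\le k_1-\sqrt{\ln\ell}$ the *window*. It contains $\sim\log_2\ell$ levels, and throughout it $\eta_k\to1$ and $V_k=o(R)$.

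Let $M_k=\sum n^2g_k(n)=-u_k''(0)$. Differentiating Eq. (8) twice at $\theta=0$, and using $u_k''(\pi)\ge0$ and $M_0=q\tau^2$, we obtain

$$4^{k+1}M_{k+1}\le\tfrac12\,4^kM_k+p\,\tau^2\eta_k^2,\qquad\text{hence}\qquad 4^kM_k\le2\tau^2.\tag{25}$$

Next, expand Eq. (8) in Fourier series in $\theta'=2\theta$, for $k\ge k_0$. Let $W_k$ be the coefficients of $(u-u^*)^2/4$. They are the self-convolution of the restriction of $g_k$ to odd sites, read at $2n$. Thus $W_k$ is unimodal, with mass $V_k^2/4$ and second moment at most $V_kM_k/4$.

Let $J_k(n)$, $n\ne0$, be the coefficients of $-1/F$, and set $J_k(0)=J_k(1)$. By the positivity established above, $J_k$ is unimodal. Since $1/F$ vanishes at $\theta'=0$, we have $1/F=\lambda_k-\hat J_k$ with $\lambda_k=\sum J_k$. The behavior $1/F\sim p\theta'^2/2$ there gives $\sum n^2J_k=p$, and $1/F\le1/R_k$ gives $\lambda_k\le2/R_k$. Eq. (8) becomes

$$g_{k+1}(n)=g_k(2n)+(J_k*W_k)(n)-\lambda_kW_k(n).$$

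Apply $\mathcal S$, use $\mathcal S[g_k]=V_k/2+4\mathcal S[g_k(2\,\cdot)]$, and sum over $k$. With $\Xi_k=\mathcal S[J_k*W_k]-\lambda_k\mathcal S[W_k]$, the result is

$$\frac12\sum_{k=k_0}^{K-1}4^kV_k=4^{k_0}\mathcal S[g_{k_0}]-4^K\mathcal S[g_K]+\sum_{k=k_0}^{K-1}4^{k+1}\Xi_k\qquad(K>k_0).\tag{26}$$

Since $g_{k_0}$ has mass $O(\ell^2)$, Eqs. (24) and (25) show that the first term on the right is $O(\tau^2/\ell)$. They also give $\sum|n|J_k\le C/\ell$ and $\sum|n|W_k\le C(2^{-k}\tau)^{5/2}$, and therefore

$$4^k|\Xi_k|\le C\,\frac{\tau^2}\ell\left[\eta_k^2+2^{-(k-k_0)/2}\right].\tag{27}$$

The second term in the bracket suffices to bound the part $\lambda_k\mathcal S[W_k]$.

To control the high levels, put $Z=\sum_{k_1\le k<K}2^{k-k_1}\eta_k$. Then $\eta_k\le\min(1,2^{k_1-k}Z)$ in this range, so these $\eta_k$ sum to at most $C\ln(2+Z)$. Dropping the negative term in Eq. (26) gives $Z\le C[\ln\ell+\ln(2+Z)]$. Hence $Z=O(\ln\ell)$ uniformly in $K$, and

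$$\sum_{k\ge k_1}\eta_k=O(\ln\ln\ell),\qquad \sum_{k\ge k_0}\eta_k\sim\log_2\ell.\tag{28}$$

In particular, $\eta_k\to0$ as $k\to\infty$. Eq. (25) then gives $4^K\mathcal S[g_K]\le4^KM_K\to0$. Up to $o(\tau^2\ln\ell/\ell)$, only the window contributes to the right side of Eq. (26) as $K\to\infty$.

In the window, $F=w(\theta')+R[1+o(1)]$ uniformly. Thus $R/F\to1$ boundedly for $\theta'\ne0$, which gives $RJ_k(1)\to0$ and $R\lambda_k\to1$. At $\theta'=x/\ell$ we find $\hat J_k/\lambda_k\to1/(1+x^2)$. The normalized $W_k$ has variance at most $M_k/V_k=o(\ell^2)$.

Let $\Pi$ be $J_k*W_k$ normalized to unit mass. It follows that $\Pi$ has variance $O(\ell^2)$ and, on the scale $\ell$, converges weakly to the density $\frac12e^{-|x|}$. Because $\Pi$ is unimodal, $\ell\,\Pi(n)-\frac12e^{-|n|/\ell}\to0$ uniformly for $\varepsilon\le|n|/\ell\le1/\varepsilon$. By the block comparison behind Eq. (24) and the variance bound, the remaining $n$ contribute $O(\varepsilon\ell)$ to $\mathcal S[\Pi]$. Summing level by level,

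$$\mathcal S[\Pi]\sim\sum_{j\ge0}\frac{4^j}{2\ell\sinh(2^j/\ell)}\sim\frac\ell2\,\Phi(\ell).$$

Every level of the window therefore contributes the same amount,

$$4^{k+1}\Xi_k\sim\frac{\tau^2}R\,\frac\ell2\,\Phi(\ell)=\frac{p\,\tau^2\,\Phi(\ell)}{4\ell}.$$

The levels $k<k_0$ add only $O(\tau^2/\ell^2)$ to $\mathcal S[G]$. The generating function (23) is thus $\sim p^2\tau^2\Phi(\ell)\log_2\ell/\ell$. The factor multiplying $\tau^2$ is slowly varying, so Karamata's theorem with $\rho=2$ proves the first part of Eq. (3).

**The mean distance.** For convex $f\ge0$ with $f(0)=0$, the increments of $\langle f(r)\rangle$ are nonnegative. Their generating function is

$$\mathcal D[f]=-\sum_nG(n)(Hf)(n)=s\sum_nG(n)f(n).$$

For $f=|n|$, only the sites $0$ and $\pm2^k$ contribute to the first sum, and $\mathcal D[|n|]=qR+2p\sum_k2^kG(2^k)$. By Eq. (9), for odd $n$,

$$G_k(n)=\frac1\pi\int_0^\pi\chi_k(\theta)\,\hat G_{k+1}(2\theta)\cos n\theta\,d\theta\le\frac{V_k}{4\ell_k}\,\frac{R+V_k}{R_k},\tag{29}$$

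where the bound follows from Eqs. (18) and (20).

For $n=1$ and $k$ in the window, this bound is asymptotically attained. Indeed, $u$, $u^*$ and $\hat G_{k+1}$ are all $\sim R$, and the integrand is nonnegative and symmetric about $\pi/2$. Moreover, $u-u^*\ge V_k-M_k\theta^2\sim V_k$ for $\theta=O(1/\ell)$. Hence $2^kG(2^k)\sim\tau/(4\ell)$, and

$$\mathcal D[|n|]\ge[1-o(1)]\,\frac{p\,\tau\log_2\ell}{2\ell}.$$

For the reverse inequality, take $f=\sqrt{n^2+L^2}-L$ with $L=\tau/\ell$, so that $\mathcal D[|n|]\le L+\mathcal D[f]$. Since $f''\le1/L$, backbone steps and jumps of level $k<k_0$ contribute $O(\tau/\ell)$ to $\mathcal D[f]$.

Along the chain of level $k\ge k_0$, the second differences of $f$ sum to $2^{k+2}$. By Eq. (29), its jumps contribute at most $(p\tau\eta_k/2\ell)[1+o(1)+O(2^{k_0-k})]$. Summing with Eq. (28) matches the lower bound. Karamata's theorem with $\rho=1$ completes the proof of Eq. (3).

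**Other starting sites.** By Eq. (5), the walk is recurrent. Let $G^{(m)}$ be the generating function for a fixed starting site $m$. Stopping at the first visit to $0$ gives $G^{(m)}\ge[1-o(1)]G$ uniformly in space, and the same holds with the two sites exchanged. Hence Eqs. (19) and (21), and the asymptotics of all the nonnegative sums above, carry over. Eqs. (3)–(5) thus hold for every fixed starting site, with returns counted at that site.

## Conclusions

Eq. (4) shows what the annealed approximation misses. A walker that meets a high-level chain visits it about $R\propto\ln^2t$ times before escaping. It enters such chains $R$ times less often than independent sampling would suggest, and each stay carries it over about $\ell$ long bonds. The net effect is to slow the motion by a factor of order $\ell$.

Our results give leading asymptotics only, and their large parameter grows very slowly. At $t=10^6$, the longest time simulated in Ref. [3], $\gamma\ln t$ is still below 1. Those data therefore lie outside the asymptotic regime.

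The solution has two further consequences. The first concerns HN3. Let a walker take its HN3 bond with probability $p-\varepsilon$, and its other long bond of HN4 with probability $0<\varepsilon\le p/2$. The resulting symmetric operator lies between $(2\varepsilon/p)H$ and $2H$, so its generating function at the origin is still of order $\ln^2(1/s)$. Since $\sum_n\mathcal P_{n,t}^2=\mathcal P_{0,2t}$ is nonincreasing, it is $O_\varepsilon(\ln^2t/t)$. By the Cauchy–Schwarz inequality, $|r|\ge c_\varepsilon t/\ln^2t$ with probability at least $1/2$. The exponent $2-\log_2\phi$ of Ref. [4] thus holds only at $\varepsilon=0$.

The second concerns first passage. Ref. [4] compared HN4 with the form $\langle T\rangle\simeq N(A+B\ln r)$ of Condamin *et al.* [14], and noticed that the fitted slope drifts with $N$. Consider the ring obtained by reducing the walk modulo $N=2^K$. The mean round-trip time between two sites is $N$ times their effective resistance, with the hopping probabilities as conductances [15].

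At $s=0$, our decimation preserves resistances. Therefore the resistance between $0$ and $r=2^k\le N/2$ equals that between $0$ and $1$ for the operator $A_k+pB$ on $N'=N/2^k$ sites. The trial potential $\delta_0$ has energy at most $1/R_k$, so this resistance is at least $R_k$. Omitting $B$ and using Eq. (14) bounds it from above by

$$\frac2{N'}\sum_{\theta\ne0}(1-\cos\theta)\,u_k(\theta)=2R_k+O(\ell_k),$$

where $\theta$ runs over the multiples of $2\pi/N'$. For $N'=2$, the operator $B$ vanishes, the resistance is exactly $2R_k$, and the two directions are equivalent by symmetry. Eq. (17) now gives

$$\langle T_{0\to r}\rangle+\langle T_{r\to0}\rangle\asymp N\ln^2r,\qquad \langle T_{0\to N/2}\rangle=NR_{K-1}\sim\frac{2\gamma^2}p\,N\ln^2N,\tag{30}$$

uniformly for $2\le r=2^k\le N/2$. No fixed constants $A$ and $B$ can describe HN4, so the slope of such a fit must drift.

Finally, the graph $\mathcal G(1,2,K)$ of Amir and Virág [11] has the binary strings of length $K$ as its sites. An edge flips either the first digit or the digit just after the first or second 1. In Gray-code order [12], these edges form the path $0,\dots,2^K-1$, together with bonds from sites $n$ of level $i\ge1$ to $n+b(n)-1$.

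Each such bond is a long bond of HN4 followed by a backbone bond, and no bond of HN4 is used more than twice in all. The energy of any potential on this graph is therefore at most a constant times its energy on our ring. By Eq. (30), its maximal resistance is at least $cK^2$. This matches the upper bound $CK^2$ of Ref. [11], whose flow construction already yields growth at a rate of at most $C\sqrt R$ per level. It proves the conjectured sharpness of that bound for the binary alphabet.
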